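\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Gradient regularity for nonlinear thin obstacle problems]
{A short proof of gradient regularity for nonlinear thin and boundary
obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35J87, 35B65}
\keywords{Thin obstacles, Signorini's problem, quasi-linear variational
inequalities, De Giorgi's method}

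\begin{document}

\begin{abstract}
Di Fazio and Spadaro showed that Lipschitz solutions of quasi-linear elliptic
variational inequalities are $C^1$ on each side of an interior thin obstacle,
and $C^{1,\alpha}$ when the obstacle lies on the boundary.

We obtain both statements from one short argument, which gives H\"older
continuity of the gradient in the interior case as well. The main observation
is that, at a contact point, the constraint alone provides the density estimate
needed to apply De Giorgi's lemma to the tangential derivatives.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularity of functions $u\in\cK$ which satisfy
\begin{equation}\label{e.VI}
\int_\Omega \langle F(x,u,\nabla u),\nabla v-\nabla u\rangle
+F_0(x,u,\nabla u)(v-u)\ge0\qquad\forall\,v\in\cK .
\end{equation}
The set $\Omega\subset\R^{n+1}$, $n\ge1$, is open and bounded, $F(x,z,p)$ takes
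values in $\R^{n+1}$, and $F_0(x,z,p)$ is scalar. We consider two kinds of
constraint.
\begin{itemize}
\item {\bf Interior thin obstacles.} A hypersurface $\Sigma\subset\Omega$
separates $\Omega$ into two open components $\Omega^+$ and $\Omega^-$, and for
given $g\in W^{1,\infty}(\de\Omega)$ and $\psi:\Sigma\to\R$,
\begin{equation}\label{e.Kint}
\cK=\{v\in W^{1,\infty}(\Omega): v=g\text{ on }\de\Omega,\
v\ge\psi\text{ on }\Sigma\}.
\end{equation}
\item {\bf Boundary obstacles} (Signorini's problem). Here $\Sigma=\de\Omega$,
$\Omega^+=\Omega$, and
\begin{equation}\label{e.Kbd}
\cK=\{v\in W^{1,\infty}(\Omega): v\ge\psi\text{ on }\de\Omega\}.
\end{equation}
\end{itemize}

For linear operators, H\"older continuity of the gradient goes back to
Caffarelli \cite{Ca}, Kinderlehrer \cite{Ki} and Ural'tseva \cite{Ur85}, who
also treated fields of the form $a(x,z)p$ in \cite{Ur89}. The sharp exponent
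$1/2$ for the Laplacian in all dimensions is due to Athanasopoulos and
Caffarelli \cite{AC}. Among nonlinear operators, the $p$-Laplacian was studied
by Andersson and Mikayelyan \cite{AM}, and minimal surfaces by Fern\'andez-Real
and Serra \cite{FeSe} and by Focardi and Spadaro \cite{FoSp}. For general
fields, Frehse \cite{Fr} found a logarithmic modulus of continuity for the
tangential derivatives, and for the whole gradient when $n=1$. The normal
derivative in higher dimensions was settled by Di Fazio and Spadaro \cite{DS},
under the ellipticity assumption
\begin{itemize}
\item[(H)] $D_pF$ is positive definite, uniformly on compact sets.
\end{itemize}

We give a new proof of their theorem \cite[Theorem 1.1]{DS}, with a stronger
conclusion in the interior case. As in \cite[Section 2.2]{DS}, for boundary
obstacles the assumptions on $F$ and $F_0$ are understood to hold up to
$\de\Omega$.

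\begin{theorem}\label{t.main}
Suppose that $\de\Omega$, $\Sigma$ and $\psi$ are $C^2$, that $F$ and $F_0$ are
$C^1$, and that {\rm(H)} holds. Let $u\in\cK$ solve \eqref{e.VI}.
\begin{itemize}
\item[(i)] If $\cK$ is the set \eqref{e.Kint}, then
$u\in C^1(\Omega^+\cup\Sigma)\cap C^1(\Omega^-\cup\Sigma)$. Moreover, the
one-sided gradients are H\"older continuous on every compact subset of
$\Omega^\pm\cup\Sigma$.
\item[(ii)] If $\cK$ is the set \eqref{e.Kbd}, then
$u\in C^{1,\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$.
\end{itemize}
\end{theorem}

The H\"older continuity in (i) is not contained in \cite{DS} and, to our
knowledge, is new for general fields. The exponent we obtain is not explicit.
For a class of isotropic energies with a flat boundary obstacle, the exponent in
(ii) has been raised to $1/2$ by Abbatiello, Andreucci and Spadaro \cite{AAS},
whose proof takes (ii) as an input.

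\medskip

The proof in \cite{DS} starts from Frehse's continuity theorem and reaches $C^1$
regularity by classifying blowups and proving their uniqueness with barriers.
For (ii) it goes on with a Caccioppoli inequality for the co-normal derivative
and with Ural'tseva's alternative: at each scale, either the tangential or the
co-normal derivatives vanish on half of the thin ball. Boundary regularity for
the nonlinear Dirichlet and Neumann problems is also used.

We need none of these steps, because the tangential gradient $\nabla'u$ decays
at \emph{every} scale around a contact point, however small the coincidence set
may be. Suppose that $\Sigma$ is flat, $\psi=0$, $u(0)=0$ and $|\nabla'u|\le M$
in $B_r$. Along a segment of $\Sigma$ with direction $e$ which ends close to the
origin, $u$ starts from a nonnegative value and arrives at a small one. So
$\de_eu$ cannot be close to $M$ on most of the segment. De Giorgi's lemma then
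lowers the supremum of $\de_eu$ by a fixed factor in $B_{r/4}$, for all
tangential $e$. Once this is iterated, the normal derivative is recovered from
the equation by Morrey's theorem.

\medskip

Apart from this density estimate (Lemma \ref{l.density}), the ingredients are
known. The test functions in Proposition \ref{p.cacc} come from Frehse
\cite{Fr}; see also \cite[Section 4.1]{DS}. The use of De Giorgi classes in
Signorini's problem and the final passage through Morrey's theorem follow
Ural'tseva \cite{Ur85,Ur89} and \cite[Section 4.3]{DS}. Reducing the supremum of
a gradient one direction at a time is familiar from the theory of the
$p$-Laplacian \cite{Ev,DB}. For thin obstacles, the nearest precedent appears to
be \cite{AM}, where De Giorgi's technique yields gradient decay for the
$p$-Laplacian in terms of $\sup|\nabla'u|$. We rely here on the accounts of that
work in its extensions \cite{BLOP,BCS}, and claim no priority for that operator.

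\section{Preliminaries}\label{s.prelim}

We write $x=(x',x_{n+1})$ and $\nabla'=(\de_1,\dots,\de_n)$. A \emph{tangential
direction} is a unit vector orthogonal to $e_{n+1}$. The ball $B_r=B_r(0)$ is
divided into $B_r^\pm=B_r\cap\{\pm x_{n+1}>0\}$ and
$B_r'=B_r\cap\{x_{n+1}=0\}$. Suprema and oscillations are essential ones, and
$|E|$ is the Lebesgue measure of $E\subset\R^{n+1}$.

\subsection{The local problem and its hypotheses}
We shall work with a function $u\in\Lip(B_1)$ such that $u\ge0$ on $B_1'$ and
\begin{equation}\label{e.local}
\int_{B_1}\langle F(x,u,\nabla u),\nabla\eta\rangle+f\eta\ge0
\qquad\forall\,\eta\in\Lip_c(B_1)\ \text{ with }\ u+\eta\ge0\text{ on }B_1'.
\end{equation}
We assume that, for some positive constants $N,L,\lambda$:
\begin{itemize}
\item[(H0)] $|u|\le N$, $|\nabla u|\le N$ and $\|f\|_{L^\infty(B_1)}\le L$;
\item[(H1)] $F$ is $C^1$ on $(B_1\setminus B_1')\times\R\times\R^{n+1}$, and at
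the points of this set with $|z|,|p|\le N$,
\[
|F|+|DF|\le L,\qquad
\langle D_pF\,\xi,\xi\rangle\ge\lambda|\xi|^2\quad\forall\,\xi\in\R^{n+1}.
\]
\end{itemize}
The field $F$ may jump across $B_1'$. This lets us treat both obstacle problems
at once.

\subsection{Reduction to the local problem}\label{ss.red}
Let $u$ be as in Theorem \ref{t.main} and let $x_0\in\Sigma$. After a rigid
motion, $x_0=0$ and, near this point, $\Sigma$ is the graph of a $C^2$ function
$\phi$ with $\Omega^+$ lying above it. For small $\rho>0$ put
\[
\Phi(x)=\big(\rho x',\rho x_{n+1}+\phi(\rho x')\big),\qquad A=D\Phi,\qquad
\bar\psi(x)=\psi(\Phi(x',0)),
\]
and define $\bar u=u\circ\Phi-\bar\psi$, $f=F_0(\cdot,u,\nabla u)\circ\Phi$ and
\[
\bar F(x,z,p)=A(x)^{-1}F\big(\Phi(x),\,z+\bar\psi(x),\,
A(x)^{-T}(p+\nabla\bar\psi(x))\big).
\]
The field $\bar F$ is $C^1$ and $D_p\bar F=A^{-1}(D_pF)A^{-T}$ is positive
definite. Take $v=u+\eta\circ\Phi^{-1}$ in \eqref{e.VI} and note that $\det A$
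is constant. For interior obstacles we find that $(\bar u,\bar F,f)$ satisfies
\eqref{e.local}, (H0) and (H1).

For boundary obstacles we find the same, with $B_1^+$ as the domain of
integration. In this case let $Sx=(x',-x_{n+1})$ and define, for $x\in B_1^-$,
\[
\bar u(x)=\bar u(Sx),\qquad f(x)=f(Sx),\qquad \bar F(x,z,p)=S\bar F(Sx,z,Sp).
\]
Then (H0) and (H1) hold. The integral over $B_1^-$ with test function $\eta$
equals the integral over $B_1^+$ with test function $\eta\circ S$, which is
admissible whenever $\eta$ is. Hence \eqref{e.local} holds too.

\subsection{Two classical results}
Neither of the following statements involves an obstacle. The first is
De Giorgi's lemma \cite{DG}, \cite[Chapter 7]{Gi}. The standard proof of the
form used here is recalled in the appendix.

\begin{lemma}[De Giorgi]\label{l.DG}
Given $Q>0$ and $\sigma\in(0,1)$, there is $\theta=\theta(n,Q,\sigma)\in(0,1)$
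with the following property. Let $\ell\le M$, and let $w\in H^1(B_r(x_0))$
satisfy $w\le M$ and
\begin{equation}\label{e.cacc}
\int_{B_s(x_0)}|\nabla(w-k)_+|^2\le\frac{Q}{(t-s)^2}\int_{B_t(x_0)}(w-k)_+^2
+Q\,|\{w>k\}\cap B_t(x_0)|
\end{equation}
for all $k\ge\ell$ and $0<s<t\le r$. If
$|\{w\le\ell\}\cap B_{r/2}(x_0)|\ge\sigma|B_{r/2}|$, then
\[
\sup_{B_{r/4}(x_0)}w\le M-\theta(M-\ell)+r .
\]
\end{lemma}

The second is Morrey's Dirichlet growth theorem; see \cite[Theorem 7.19]{GT}.

\begin{lemma}[Morrey]\label{l.morrey}
Let $\alpha\in(0,1)$ and $V\in H^1_{\rm loc}(B_1)$. If
$\int_{B_r(x)}|\nabla V|^2\le K^2r^{n-1+2\alpha}$ for all $x\in B_{1/2}$ and
$0<r\le1/16$, then $V\in C^{0,\alpha}(\overline{B_{1/4}})$, with seminorm at
most $C(n,\alpha)K$.
\end{lemma}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} Regularity}

In this section $u$ solves \eqref{e.local} under (H0) and (H1), and
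\[
\Lambda(u)=\{x\in B_1':u(x)=0\}
\]
is its coincidence set. All constants depend only on $n,N,L,\lambda$. Theorem
\ref{t.main} will follow from the next estimate.

\begin{theorem}\label{t.local}
There are $\alpha\in(0,1)$ and $C>0$ such that
$\|u\|_{C^{1,\alpha}(\overline{B^\pm_{1/4}})}\le C$.
\end{theorem}

\subsection{Caccioppoli inequality}

\begin{proposition}\label{p.cacc}
Let $e$ be a tangential direction and $w=\de_eu$. Then
$w\in H^1_{\rm loc}(B_1)$. Moreover, there is a constant $Q$ such that
\eqref{e.cacc} holds whenever $0<s<t$, $B_t(x_0)\Subset B_1$ and
\begin{equation}\label{e.levels}
k\ge0\qquad\text{or}\qquad B_t(x_0)\cap\Lambda(u)=\emptyset .
\end{equation}
Finally, $u\in H^2_{\rm loc}(B_1^\pm)$.
\end{proposition}

\begin{proof}
Choose $\varphi\in C_c^\infty(B_t(x_0))$ with $0\le\varphi\le1$, $\varphi=1$ on
$B_s(x_0)$ and $|\nabla\varphi|\le2/(t-s)$. For
$0<h<\dist(\operatorname{supp}\varphi,\de B_t(x_0))$ set
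\[
w_h(x)=\frac{u(x+he)-u(x)}h,\qquad v_h=(w_h-k)_+,\qquad\zeta=\varphi^2v_h .
\]
Being nonnegative, $\zeta$ is admissible in \eqref{e.local}. So is
$-\eps\zeta(\cdot-he)$ for small $\eps>0$. Indeed, if $k\ge0$, then at the
points $x\in B_1'$ of its support
\[
\zeta(x-he)\le\frac{(u(x)-u(x-he))_+}{h}\le\frac{u(x)}h ,
\]
while if $B_t(x_0)\cap\Lambda(u)=\emptyset$, then $u$ has a positive lower bound
on the compact set of such points. With $G=F(\cdot,u,\nabla u)$, these two test
functions together give
\begin{equation}\label{e.diff}
\int\Big\langle\frac{G(x+he)-G(x)}h,\nabla\zeta\Big\rangle
+\frac{f(x+he)-f(x)}h\,\zeta\le0 .
\end{equation}
For $x\notin B_1'$ the segment $[x,x+he]$ does not meet $B_1'$. By (H0) and
(H1), the first quotient therefore equals $a_h\nabla w_h+b_h$ a.e., where
$|b_h|\le L(1+N)$ and
\[
a_h(x)=\int_0^1D_pF\big(x,u(x),(1-\tau)\nabla u(x)+\tau\nabla u(x+he)\big)\,d\tau .
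\]
The second quotient is the weak derivative $\de_ef_h$ of
$f_h(x)=\int_0^1f(x+\tau he)\,d\tau$, and $|f_h|\le L$. Thus \eqref{e.diff}
reads $\int\langle a_h\nabla w_h+b_h-f_he,\nabla\zeta\rangle\le0$. Expanding
$\nabla\zeta$ and using (H1), we get
\[
\lambda\int\varphi^2|\nabla v_h|^2\le C\int_{\{w_h>k\}}
\Big(\varphi|\nabla v_h|\,v_h|\nabla\varphi|+\varphi^2|\nabla v_h|
+\varphi\,v_h|\nabla\varphi|\Big).
\]
By Young's inequality, \eqref{e.cacc} holds for $w_h$, with $Q$ independent
of $h$.

As $h\to0$, $w_h\to w$ boundedly and almost everywhere. The choice $k=0$, for
$e$ and for $-e$, shows that $w\in H^1_{\rm loc}(B_1)$. For any $k$ as in
\eqref{e.levels}, lower semicontinuity gives \eqref{e.cacc} with $\{w\ge k\}$ in
place of $\{w>k\}$. Applying this at levels $k'>k$ and letting $k'\downarrow k$
gives \eqref{e.cacc}.

If $B_t(x_0)\Subset B_1^\pm$, the same computation is valid for $e=e_{n+1}$.
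This proves the last assertion.
\end{proof}

\subsection{A density estimate at contact points}

\begin{lemma}\label{l.density}
There is $\sigma\in(0,1/2]$ with the following property. Let $x_0\in\Lambda(u)$,
$B_r(x_0)\Subset B_1$, and suppose that $M:=\sup_{B_r(x_0)}|\nabla'u|\ge r$.
Then, for every tangential direction $e$,
\[
|\{\de_eu\le M/2\}\cap B_{r/2}(x_0)|\ge\sigma|B_{r/2}| .
\]
\end{lemma}

\begin{proof}
Translate $x_0$ to the origin and put $w=\de_eu$. The function $u$ is
$M$-Lipschitz on almost every horizontal slice of $B_r$, hence by continuity on
$B_r'$. The trace of $w$ on $B_r'$ is $\de_e(u|_{B_r'})$, because the
mollifications of $u$ and of $w$ both converge in $H^1(B_r)$.

For $y\in B_{r/16}'$ we have $u(y)\le Mr/16$, since $u(0)=0$, and
$u(y-\frac r4e)\ge0$. Consequently
\[
\frac4r\int_0^{r/4}\de_eu(y-\tau e)\,d\tau
=\frac4r\Big(u(y)-u\big(y-\tfrac r4e\big)\Big)\le\frac M4 .
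\]
By Fubini's theorem, the mean value of $w$ is at most $M/4$ on the cylinder
\[
Z=\{y-\tau e:\ y\in B_{r/16}',\ y\perp e,\ 0<\tau<r/4\}\subset B_{r/2}' .
\]
Therefore $v=(M/2-w)_+$ satisfies
\begin{equation}\label{e.lower}
\int_{B_{r/2}'}v\,d\cH^n\ge\frac M4\,\cH^n(Z)=c(n)Mr^n .
\end{equation}

On the other hand, Proposition \ref{p.cacc} for $\pm e$ and $k=0$ gives
\[
\int_{B_{r/2}}|\nabla w|^2\le C(M^2r^{n-1}+r^{n+1})\le CM^2r^{n-1}.
\]
In $B_{r/2}$ we have $0\le v\le2M$, and $v$ and $\nabla v$ vanish a.e.\ outside
$E=\{w\le M/2\}\cap B_{r/2}$. The trace inequality in $W^{1,1}$ and the
Cauchy--Schwarz inequality yield
\[
\int_{B_{r/2}'}v\,d\cH^n\le C\int_E\Big(\frac vr+|\nabla v|\Big)
\le C|E|^{1/2}Mr^{(n-1)/2}.
\]
Comparing with \eqref{e.lower}, we obtain $|E|\ge c\,r^{n+1}$.
\end{proof}

\subsection{Decay of the tangential derivatives}
Let $\theta$ be given by Lemma \ref{l.DG} for the constants $Q$ and $\sigma$
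just found, and define $\gamma\in(1/2,1)$ and $\alpha\in(0,1/2)$ by
\[
\gamma=1-\theta/2=4^{-\alpha}.
\]

\begin{proposition}\label{p.decay}
Let $B_R(x_0)\Subset B_1$, and consider either of the following situations:
\begin{itemize}
\item[(a)] $x_0\in\Lambda(u)$ and $\omega(r)=\sup_{B_r(x_0)}|\nabla'u|$;
\item[(b)] $B_R(x_0)\cap\Lambda(u)=\emptyset$ and
$\omega(r)=\osc_{B_r(x_0)}\de_eu$, with $e$ a tangential direction.
\end{itemize}
Then $\omega(r)\le2(r/R)^\alpha(\omega(R)+4R)$ for $0<r\le R$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{e.step}
\omega(r/4)\le\gamma\,\omega(r)+r\qquad\text{for }0<r\le R .
\end{equation}
In case (a) let $M=\omega(r)$. There is nothing to prove if $M<r$. Otherwise,
by Proposition \ref{p.cacc} and Lemma \ref{l.density}, we may apply Lemma
\ref{l.DG} to $\de_eu$ with $\ell=M/2\ge0$. It gives $\de_eu\le\gamma M+r$ a.e.\
in $B_{r/4}(x_0)$. Letting $e$ run through a countable dense set of tangential
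directions, we get \eqref{e.step}.

In case (b), $\pm\de_eu$ satisfy \eqref{e.cacc} at all levels. Let $M$ be the
supremum of $\de_eu$ in $B_r(x_0)$ and $\ell$ the average of its supremum and
infimum. Replacing $e$ by $-e$ if necessary, we have $\de_eu\le\ell$ on at least
half of $B_{r/2}(x_0)$. Since $M-\ell=\omega(r)/2$, Lemma \ref{l.DG} gives
\eqref{e.step} again.

As $\gamma\ge1/2$, \eqref{e.step} shows that the increasing function
$\tilde\omega(r)=\omega(r)+4r$ satisfies
$\tilde\omega(r/4)\le4^{-\alpha}\tilde\omega(r)$. Hence
$\tilde\omega(r)\le(4r/R)^\alpha\tilde\omega(R)$, and $4^\alpha\le2$.
\end{proof}

\subsection{The normal derivative: proof of Theorem \ref{t.local}}
We first show that
\begin{equation}\label{e.growth}
\int_{B_{r/2}(x)}|\nabla\de_iu|^2\le Cr^{n-1+2\alpha}
\qquad\text{for } x\in B_{1/2},\quad 0<r\le\tfrac18,\quad i=1,\dots,n.
\end{equation}
By Proposition \ref{p.cacc}, applied to $\de_iu$ at level $k$ and to $-\de_iu$
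at level $-k$, it suffices to find $k\in\R$ such that
\begin{equation}\label{e.k}
\sup_{B_r(x)}|\de_iu-k|\le Cr^\alpha,\qquad
\text{with $k=0$ if $B_r(x)$ meets $\Lambda(u)$.}
\end{equation}
Let $d=\min\{\dist(x,\Lambda(u)),1/8\}$, with $d=1/8$ if $\Lambda(u)$ is empty.

\emph{Case $r\ge d$.} We take $k=0$. If $d=1/8$, then $r=1/8$ and \eqref{e.k}
follows from (H0). Otherwise there is $x_0\in\Lambda(u)\cap B_{5/8}$ with
$|x-x_0|=d$. Then $B_r(x)\subset B_{2r}(x_0)$, and \eqref{e.k} follows from
Proposition \ref{p.decay}(a) with $R=1/4$.

\emph{Case $r<d$.} The ball $B_d(x)$ does not meet $\Lambda(u)$, and
$|\de_iu|\le Cd^\alpha$ in it by the previous case. Proposition \ref{p.decay}(b)
with $R=d$ gives
\[
\osc_{B_r(x)}\de_iu\le C(r/d)^\alpha(d^\alpha+d)\le Cr^\alpha,
\]
and we take for $k$ the mean of $\de_iu$ on $B_r(x)$. This proves
\eqref{e.growth}.

\smallskip

In $B_1^+$ the function $u$ belongs to $H^2_{\rm loc}$ and solves
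$\Div(F(x,u,\nabla u))=f$. By the chain rule,
\[
\sum_{i,j=1}^{n+1}\de_{p_j}F_i\;\de_{ij}u
=f-\Div_xF-\langle\de_zF,\nabla u\rangle\qquad\text{a.e.\ in }B_1^+ .
\]
The right-hand side is bounded and $\de_{p_{n+1}}F_{n+1}\ge\lambda$. Solving for
$\de_{n+1}^2u$, we find
\[
|D^2u|\le C\Big(1+\sum_{i=1}^n|\nabla\de_iu|\Big)\qquad\text{a.e.\ in }B_1^+ .
\]
In particular $u\in H^2(B_s^+)$ for all $s<1$. Let $V\in H^1_{\rm loc}(B_1)$ be
the even extension of any component of $\nabla u|_{B_1^+}$. Using
\eqref{e.growth} at $x$ and at its mirror image $Sx$, we get
$\int_{B_r(x)}|\nabla V|^2\le Cr^{n-1+2\alpha}$ for $x\in B_{1/2}$ and
$r\le1/16$. Lemma \ref{l.morrey} and (H0) give the estimate in
$\overline{B_{1/4}^+}$. The argument in $B_1^-$ is identical.\qed

\subsection{Proof of Theorem \ref{t.main}}
Near a point of $\Sigma$, apply Theorem \ref{t.local} to the function $\bar u$
of Section \ref{ss.red}. As $\Phi$ and $\bar\psi$ are $C^2$, the gradient of $u$
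is H\"older continuous up to $\Sigma$ near that point, from each side in case
(i) and from inside $\Omega$ in case (ii).

Near a point $x_0\in\Omega\setminus\Sigma$ there is no constraint, and
$C^{1,\alpha}$ regularity is classical. It also follows from Theorem
\ref{t.local}: for small $\rho$ the function
$u(x_0+\rho(x-\frac18e_{n+1}))-\inf_\Omega u$ solves a problem of the form
\eqref{e.local}, and $x_0$ corresponds to an interior point of $B_{1/4}^+$.

Finitely many of these neighborhoods cover any compact subset of
$\Omega^\pm\cup\Sigma$ in case (i), and all of $\overline\Omega$ in case (ii).
Taking the least of the corresponding exponents completes the proof.\qed

\appendix
\section{De Giorgi's lemma}

We recall the classical proof of Lemma \ref{l.DG}; constants now depend on
$n,Q,\sigma$. It uses the Sobolev--Poincar\'e inequality
\begin{equation}\label{e.SP}
\|v\|_{L^{(n+1)/n}(B)}\le C\|\nabla v\|_{L^1(B)},
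\end{equation}
valid when $B$ is a ball and $v\in W^{1,1}(B)$ vanishes on a set of measure at
least $\sigma|B|$.

Let $\theta=2^{-m-1}$, with an integer $m$ to be fixed. We may assume
$M-\ell>2^mr$, since otherwise the conclusion is trivial. Put
$k_j=M-2^{-j}(M-\ell)$ and, for $0\le j\le m$,
\[
v_j(x)=\frac{(w(x_0+rx)-k_j)_+}{M-k_j},\qquad a_j=|\{v_j>0\}\cap B_{1/2}| .
\]
Since $0\le v_j\le1$ in $B_1$ and $M-k_j\ge r$, rescaling \eqref{e.cacc} gives
\begin{equation}\label{e.scaled}
\int_{B_s}|\nabla(v_j-\kappa)_+|^2\le\frac{2Q}{(t-s)^2}\,
|\{v_j>\kappa\}\cap B_t|\qquad\text{for }\kappa\ge0,\quad 0<s<t\le1 .
\end{equation}

For $j<m$ we have $\{v_j>1/2\}=\{v_{j+1}>0\}$. By the density assumption,
\eqref{e.SP} applies to $\min\{v_j,1/2\}$ in $B_{1/2}$. Together with the
Cauchy--Schwarz inequality and \eqref{e.scaled}, it gives
\[
a_m^{n/(n+1)}\le a_{j+1}^{n/(n+1)}\le C(a_j-a_{j+1})^{1/2}.
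\]
Squaring and summing over $j$, we obtain $m\,a_m^{2n/(n+1)}\le C$. So $a_m$ is
as small as we wish if $m$ is large.

Next let $\kappa_i=\frac12-2^{-i-1}$, $s_i=\frac14+2^{-i-2}$ and
$b_i=|\{v_m>\kappa_i\}\cap B_{s_i}|$, so that $b_0=a_m$. If
$a_m\le(1-\sigma)|B_{1/4}|$, then \eqref{e.SP} applies to $(v_m-\kappa_i)_+$ in
$B_{s_{i+1}}$, and in the same way
\[
2^{-i-2}\,b_{i+1}^{n/(n+1)}
\le C\int_{B_{s_{i+1}}}|\nabla(v_m-\kappa_i)_+|\le C\,2^ib_i .
\]
Hence $b_{i+1}\le C_1 16^i\,b_i^{1+1/n}$, with $C_1$ independent of $m$. Fix
$m=m(n,Q,\sigma)$ so large that, in addition, $C_1a_m^{1/n}\le16^{-n}$. By
induction $b_i\le16^{-ni}b_0\to0$. Thus $v_m\le1/2$ a.e.\ in $B_{1/4}$, that is,
$w\le k_{m+1}=M-\theta(M-\ell)$ a.e.\ in $B_{r/4}(x_0)$.\qed

\begin{thebibliography}{99}

\bibitem{AAS} A.~Abbatiello, G.~Andreucci and E.~Spadaro,
\emph{On the nonlinear thin obstacle problem},
Rev. Mat. Iberoam. \textbf{41} (2025), 1833--1862.

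\bibitem{AM} J.~Andersson and H.~Mikayelyan,
\emph{$C^{1,\alpha}$ regularity for solutions to the $p$-harmonic thin obstacle
problem}, Int. Math. Res. Not. IMRN (2011), no.~1, 119--134.

\bibitem{AC} I.~Athanasopoulos and L.~A.~Caffarelli,
\emph{Optimal regularity of lower dimensional obstacle problems},
Zap. Nauchn. Sem. POMI \textbf{310} (2004), 49--66.

\bibitem{BCS} J.~da~Silva Bessa, P.~H.~da~Costa Silva and A.~P.~Sousa,
\emph{Regularity to thin obstacle problem in Orlicz spaces},
arXiv:2602.01255.

\bibitem{BLOP} S.-S.~Byun, K.-A.~Lee, J.~Oh and J.~Park,
\emph{Regularity results of the thin obstacle problem for the $p(x)$-Laplacian},
arXiv:1801.01770.

\bibitem{Ca} L.~A.~Caffarelli,
\emph{Further regularity for the Signorini problem},
Comm. Partial Differential Equations \textbf{4} (1979), 1067--1075.

\bibitem{DG} E.~De Giorgi,
\emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli
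integrali multipli regolari},
Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem{DB} E.~DiBenedetto,
\emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic
equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{DS} L.~Di Fazio and E.~Spadaro,
\emph{Regularity of solutions to nonlinear thin and boundary obstacle problems},
arXiv:2105.01005.

\bibitem{Ev} L.~C.~Evans,
\emph{A new proof of local $C^{1,\alpha}$ regularity for solutions of certain
degenerate elliptic p.d.e.},
J. Differential Equations \textbf{45} (1982), 356--373.

\bibitem{FeSe} X.~Fern\'andez-Real and J.~Serra,
\emph{Regularity of minimal surfaces with lower-dimensional obstacles},
J. Reine Angew. Math. \textbf{767} (2020), 37--75.

\bibitem{FoSp} M.~Focardi and E.~Spadaro,
\emph{How a minimal surface leaves a thin obstacle},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 1017--1046.

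\bibitem{Fr} J.~Frehse,
\emph{On Signorini's problem and variational problems with thin obstacles},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 343--362.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{Gi} E.~Giusti,
\emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{Ki} D.~Kinderlehrer,
\emph{The smoothness of the solution of the boundary obstacle problem},
J. Math. Pures Appl. (9) \textbf{60} (1981), 193--212.

\bibitem{Ur85} N.~N.~Ural'tseva,
\emph{H\"older continuity of gradients of solutions of parabolic equations with
boundary conditions of Signorini type},
Dokl. Akad. Nauk SSSR \textbf{280} (1985), 563--565.

\bibitem{Ur89} N.~N.~Ural'tseva,
\emph{An estimate of the derivatives of the solutions of variational
inequalities}, J. Soviet Math. \textbf{45} (1989), 1181--1191.

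\end{thebibliography}

\end{document}
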